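# Monochromatic cycle partitions of graphs with resilient 2-matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph that can be partitioned into few cycles has a 2-matching covering almost all of its vertices. We prove a robust converse, valid for every graph and every number of colours. Suppose that an $n$-vertex graph $G$ keeps a 2-matching missing at most $D$ vertices whenever a subgraph of maximum degree at most $k$ is deleted. Put $t=r^2n/k$. Then every $r$-edge-colouring of $G$ has a partition into $D+O(t)$ monochromatic paths, which is tight, and into $D+O(t\log 2t)$ monochromatic cycles. No density assumption is needed.

This answers a question of Allen, Böttcher, Lang, Skokan and Stein. We also settle their conjecture on Pósa-type degree sequences: if $d_i\ge i+\beta n$ for $i\le n/2$ and $n$ is large, then $O(r^2/\beta)$ monochromatic cycles suffice, and this order is best possible.

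## 1. Introduction

Lehel conjectured that every 2-edge-coloured complete graph can be partitioned into two monochromatic cycles, and Bessy and Thomassé [5] proved this. Throughout, single vertices and edges count as cycles. For $r$ colours, Erdős, Gyárfás and Pyber [10] showed that $O(r^2\log r)$ cycles suffice. Gyárfás, Ruszinkó, Sárközy and Szemerédi [13] improved this to $O(r\log r)$ for large complete graphs. Li and Wang [18] recently showed that the answer is superlinear in $r$, even for paths.

Much work has gone into finding other host graphs with such partitions. For two colours and large $n$, Letzter [17] proved that minimum degree $3n/4$ gives two cycles. Allen, Böttcher, Lang, Skokan and Stein [1] proved that minimum degree $2n/3+o(n)$ gives three. For $r$ colours, Korándi, Lang, Letzter and Pokrovskiy [14] obtained $O(r^2)$ cycles from minimum degree $n/2+Cr\log n$, and Di Braccio and Patel [8] studied how the bound improves as the degree grows. Lang and Lo [16] treated random graphs of polynomially large degree. These proofs apply a regularity lemma and then look for a perfect matching, or 2-matching, in a few components of the reduced graph.

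The authors of [1] asked whether degree assumptions can be replaced by an abstract condition that is close to necessary. They also conjectured that an approximate form of Pósa's degree sequence condition suffices for any number of colours. Arras [2] obtained approximate results of this kind for two colours. We give such an abstract condition, for host graphs of all densities.

A *2-matching* is a vertex-disjoint union of edges and cycles of length at least three. Let $\operatorname{def}(G)$ be the least number of vertices missed by a 2-matching of $G$. Every partition of $G$ into paths or cycles has at least $\operatorname{def}(G)$ members. In the spirit of local resilience [23], define
$$\operatorname{def}_k(G)=\max\{\operatorname{def}(G-F): F\subseteq G,\ \Delta(F)\le k\},$$
where $G-F$ is obtained by deleting the edges of $F$.

**Theorem 1.1.** *There is an absolute constant $C$ such that the following holds for all $r\ge1$ and $1\le k\le n$, with $t=r^2n/k$. Every $r$-edge-coloured graph $G$ on $n$ vertices can be partitioned into*

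*(a) at most $\operatorname{def}_k(G)+Ct$ monochromatic paths, and*

*(b) at most $\operatorname{def}_k(G)+Ct\log(2\min\{t,k\})$ monochromatic cycles.*

The term $Ct$ is tight up to the constant for every $r\ge2$ and all $k$ that are large in terms of $r$ (Section 8). We do not know whether the logarithm in (b) is needed. We can remove it for fairly dense graphs that also tolerate the deletion of vertices.

**Theorem 1.2.** *There is an absolute constant $C$ such that the following holds, with $r,k,n,t$ as above and $k\ge Ct^7$. If $G$ has $n$ vertices and $\operatorname{def}_k(G-X)=0$ for every set $X$ of at most $k$ vertices, then every $r$-edge-colouring of $G$ has a partition into at most $Ct$ monochromatic cycles.*

Once robustness is asked for on both sides, the 2-matching condition is therefore necessary and sufficient.

**Corollary 1.3.** *For any $r\ge1$ and any class $\mathcal G$ of graphs, the following are equivalent.*

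*(i) There are $\beta>0$ and $D$ with $\operatorname{def}_{\beta|V(G)|}(G)\le D$ for all $G\in\mathcal G$.*

*(ii) There are $\beta>0$ and $K$ such that, whenever $G\in\mathcal G$ and $F\subseteq G$ has $\Delta(F)\le\beta|V(G)|$, every $r$-edge-colouring of $G-F$ has a partition into at most $K$ monochromatic cycles.*

The Pósa-type conjecture is stated in [1] with a bound depending on $r$ alone. We show that the bound must also depend on $\beta$. With this correction the conjecture holds, and we determine the right order in both parameters.

**Corollary 1.4.** *Let $0<\beta\le1/2$ and $t=r^2/\beta$. Let $G$ be an $r$-edge-coloured graph whose degrees $d_1\le\dots\le d_n$ satisfy $d_i\ge i+\beta n$ for all $i\le n/2$. Then $G$ can be partitioned into $O(t)$ monochromatic paths and into $O(t\log 2t)$ monochromatic cycles. If $n\ge Ct^8$, for an absolute constant $C$, then $O(t)$ cycles suffice.*

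*For $r\ge2$, $\beta\le1/6$ and all large $n$, some such graph needs at least $t/36$ paths or cycles.*

Theorem 1.1 also applies to graphs of bounded degree. An *$(n,d,\lambda)$-graph* is a $d$-regular graph on $n$ vertices whose non-trivial eigenvalues have absolute value at most $\lambda$.

**Corollary 1.5.** *Every $r$-edge-coloured $(n,d,\lambda)$-graph with $d\ge1$ and $\lambda\le d/3$ can be partitioned into $O(r^2n/d)$ monochromatic paths.*

**Organization.** Section 2 outlines the argument and Section 3 collects definitions and tools. Section 4 states the main lemmas and deduces both theorems. The lemmas are proved in Sections 5–7 and the corollaries in Section 8. Section 9 contains open problems.

## 2. Proof outline

In place of a matching in a reduced graph, we use a fractional packing of large monochromatic stars in $G$ itself. Linear programming duality provides one that covers all but $\operatorname{def}_k(G)$ of the vertex weight.

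In this packing a vertex is shared between several colours, and between the roles of centre and leaf. The main step is to give each vertex one colour and one role, so that every colour class retains an almost perfect fractional matching with small edge weights. Independent random choices produce errors that are far too large. Instead we minimise a potential function. The operator that describes how a matching must respond to changes in the vertex weights has only $O(t)$ harmful eigenvalues. A trace computation shows that, unless nearly all vertices have made their choice, the potential decreases in some direction orthogonal to the corresponding eigenvectors. Moving orthogonally to a few constraints is an idea from discrepancy theory [3, 4, 19].

It remains to work in one colour. Weighted versions of two arguments of Christoph, Draganić, Girão, Hurley, Michel and Müyesser [6, 7] give $O(t)$ paths, or $O(t\log 2k)$ cycles. To make the number of cycles independent of $k$, we close the paths through a random reservoir of size polynomial in $t$, and use the cycle bound only for the part attached to the reservoir. For Theorem 1.2 we instead place the reservoir on cycles that can skip its vertices, a form of the absorbing idea of [10].

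## 3. Preliminaries

### 3.1. Notation and known results

Logarithms are natural, constants in $O(\cdot)$ are absolute, and $z_+=\max\{z,0\}$. A *$c$-neighbour* is a neighbour along an edge of colour $c$. We use the following results.

**Theorem 3.1** (Tutte; see [22, Corollary 30.1a]). *We have $\operatorname{def}(G)=0$ if and only if $|N(S)|\ge|S|$ for every stable set $S$.*

**Theorem 3.2** (Pósa [20]). *A graph with degrees $d_1\le\dots\le d_n$, where $n\ge3$ and $d_i>i$ for all $i<n/2$, is Hamiltonian.*

**Theorem 3.3** (Egorychev [9], Falikman [11]). *A doubly stochastic $N\times N$ matrix has permanent at least $N!/N^N\ge e^{-N}$.*

**Theorem 3.4** (Grossman and Häggkvist [12]). *If a non-empty 2-edge-coloured graph has no cycle of alternating colours, then it has a vertex $z$ such that no component of the graph without $z$ is joined to $z$ in both colours.*

### 3.2. Cost

Let $H$ be a bipartite graph with ordered classes $A(H)$ and $B(H)$. A *fractional matching* is a non-negative edge weighting $x$ of total weight at most 1 at each vertex. Write $|x|=\sum_ex_e$ and define
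$$\operatorname{cost}(H)=\min_x\Big(|V(H)|-2|x|+\sum_{a\in A(H)}\max_b x_{ab}\Big),$$
where an empty maximum is zero. The cost is additive over disjoint unions, and deleting a vertex increases it by at most 1. If a vertex set $U$ meets every edge of $H$, then $|x|\le|U|$, so
$$|V(H)|\le2|U|+\operatorname{cost}(H).\tag{3.1}$$

### 3.3. Star packings

A *star* $S$ in an edge-coloured graph is a monochromatic star with a designated centre and $|S|\ge1$ leaves. Give the members of a finite family of stars positive weights $\mu(S)$. The star $S$ puts *load* $\mu(S)$ on its centre and load $\mu(S)/|S|$ on each leaf. We call $\mu$ a *star packing* if every vertex has total load at most 1. The loads sum to $2|\mu|$, where $|\mu|=\sum_S\mu(S)$.

A packing is *typed* if each star has a type and stars of the same type have the same colour. Let $A_\tau$ and $B_\tau$ be the sets of leaves and of centres of stars of type $\tau$. The *width* of the packing is
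$$\sum_\tau\sum_{a\in A_\tau}\lambda(a,\tau),\qquad\text{where }\ \lambda(a,\tau)=\max\{1/|S|:\ S\text{ has type }\tau\text{ and leaf }a\}.$$

## 4. Main lemmas and proofs of the main theorems

The first two lemmas split the host graph into monochromatic pieces of small cost.

**Lemma 4.1 (Finding stars).** *Let $G$ be an $r$-edge-coloured graph on $n$ vertices and let $s=\lfloor k/r\rfloor+1$. Then $G$ has a packing $\mu$ of at most $n$ stars, each with $s$ leaves, such that $2|\mu|\ge n-\operatorname{def}_k(G)$.*

**Lemma 4.2 (Rounding).** *There is an absolute constant $C_0\ge1$ with the following property. Let $t\ge1$ and $D\ge0$. Suppose that an $n$-vertex graph has a typed star packing $\mu$ of width at most $t$ with $2|\mu|\ge n-D$. Then there are vertex-disjoint bipartite subgraphs $H_\tau$, one for each type, such that*

- *$A(H_\tau)\subseteq A_\tau$, $B(H_\tau)\subseteq B_\tau$, and every edge of $H_\tau$ lies in a star of type $\tau$;*
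- *$\sum_\tau\operatorname{cost}(H_\tau)\le C_0t$;*
- *at most $D+C_0t$ vertices lie in no $H_\tau$.*

The next three lemmas concern a single colour.

**Lemma 4.3 (Paths).** *Every bipartite graph $H$ can be partitioned into at most $2\operatorname{cost}(H)$ paths.*

**Lemma 4.4 (Cycles).** *If $z>0$ and $\operatorname{cost}(H)\le z$, then $H$ can be partitioned into at most $9z\big(1+\log(1+|V(H)|/z)\big)$ cycles.*

**Lemma 4.5 (Closing paths).** *Let $m\ge1$ and $q\ge0$ be integers, $\ell=12(m+q)$ and $d\ge m\ell$. Let $F\subseteq G$ be a union of $q$ disjoint paths, with bipartition $(A,B)$. Let $W\subseteq V(G)\setminus V(F)$ satisfy $|W|\le md/2$, and suppose that every vertex of $B$ has at least $d$ neighbours in $W$.*

*Then there is a set $Y\subseteq W$ with $|Y|\le\ell$ such that $V(F)\cup Y$ can be partitioned into at most $\ell$ cycles of $G$. These cycles contain all but at most $\ell$ edges of $F$.*

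The last lemma closes paths through a reservoir $R$. It allows a small set of vertices that have few neighbours in $R$.

**Lemma 4.6 (Using a reservoir).** *For every $C_1\ge1$ there are $K\ge400$ and $C_2$ with the following property. Let $\alpha\ge1$, $t=r\alpha$ and $s\ge Q\ge Kt^2$. Let $G$ be an $r$-edge-coloured graph on at most $\alpha s$ vertices, and let $R\subseteq V(G)$ have size at most $8\alpha Q$. For $i\in[2]$ and $c\in[r]$, let $H_{i,c}$ be vertex-disjoint bipartite subgraphs of $G-R$, of colour $c$ and of total cost at most $C_1t$. Suppose that*

*(i) the sets $B(H_{1,c})$ contain at most $s/16$ vertices in total, and each vertex of $B(H_{1,c})$ has at least $s$ $c$-neighbours in $G$;*

*(ii) each vertex of $B(H_{2,c})$ has at least $Q/2$ $c$-neighbours in $R$.*

*Then there is a set $Y$ with $|Y|\le C_2t$ such that $Y\cup\bigcup_{i,c}V(H_{i,c})$ can be partitioned into at most $C_2t$ monochromatic cycles.*

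In both proofs below, let $C_1=13C_0$, take $K$ and $C_2$ from Lemma 4.6, and put
$$\alpha=rn/k,\qquad t=r\alpha,\qquad s=\lfloor k/r\rfloor+1,\qquad Q=Kt^2.$$
Note that $\alpha\ge1$ and $n\le\alpha s$.

**Proof of Theorem 1.1.** Let $D=\operatorname{def}_k(G)$ and take $\mu$ from Lemma 4.1. With the colours as types, its width is at most $rn/s\le t$. Apply Lemma 4.2, and use the uncovered vertices as trivial paths or cycles. Lemma 4.3 now gives (a).

Since $n/t\le k$, Lemma 4.4 applied to the union of the pieces gives $D+O(t\log2k)$ cycles. If $s<16\alpha Q$, then $k<rs\le16Kt^3$, and (b) follows. So assume that $s\ge16\alpha Q$. Then $k\ge t$, and we need $D+O(t\log2t)$ cycles.

Put each vertex in $R$ independently with probability $2Q/s$. Call a star of $\mu$ *poor* if fewer than $Q$ of its leaves lie in $R$. By Chebyshev's inequality this has probability at most $2/Q$. By Markov's inequality we can fix $R$ so that $|R|\le8\alpha Q$ and at most $8n/Q\le s/16$ stars are poor.

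We now modify the packing. A star of colour $c$ with centre in $R$ receives type $(3,c)$. Every other star $S$ is split into an *inner* star, with the leaves in $R$, and an *outer* star, with the remaining leaves. A non-empty part $S'$ receives weight $\mu(S)|S'|/s$, so no load changes. If $S$ has colour $c$, we assign types as follows.

- If $S$ is poor, its outer star receives type $(1,c)$ and its inner star is discarded.
- Otherwise, its outer star receives type $(2,c)$ and its inner star receives type $(3,c)$.

The discarded weight is at most $(8n/Q)(Q/s)\le8\alpha$. Outer stars have at least $s/2$ leaves. A star of type $(3,c)$ either has $s$ leaves, or has at least $Q$ leaves, all in $R$. The width is therefore at most
$$r\big(2n/s+2n/s+n/s+|R|/Q\big)\le13t.$$

Lemma 4.2 gives graphs $H_{i,c}$ of total cost at most $C_1t$ that miss at most $D+16\alpha+C_1t$ vertices. Those with $i\le2$ satisfy the hypotheses of Lemma 4.6. We cover them, together with a set $Y$ of size at most $C_2t$, by at most $C_2t$ cycles.

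The graph $H=\bigcup_cH_{3,c}-Y$ has cost at most $(C_1+C_2)t$, and $R$ meets all of its edges. By (3.1) it has $O(t^3)$ vertices. Lemma 4.4 partitions it into $O(t\log2t)$ cycles. Each of them lies in one $H_{3,c}$ and so is monochromatic. The remaining $D+O(t)$ vertices form trivial cycles. ∎

**Proof of Theorem 1.2.** We have $s\ge Ct^6$, where $C$ is large compared with $K$. Since $\operatorname{def}_k(G)=0$, every vertex has degree greater than $k$. Assign to each vertex a colour $c$ in which it has at least $s$ neighbours. We claim:

$(*)$ *Among any $\lceil3\alpha\rceil$ vertices assigned the colour $c$, some three have at least $100\alpha Q$ common $c$-neighbours.*

Indeed, the $c$-neighbourhoods of these vertices have total size at least $3\alpha s$. Vertices lying in at most two of the neighbourhoods account for at most $2\alpha s$ of this. Since $\lceil3\alpha\rceil\le4\alpha$, at least $s/4$ vertices lie in three or more. Hence some triple has at least $s/(256\alpha^3)\ge100\alpha Q$ common $c$-neighbours.

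*The reservoir.* By $(*)$, all but at most $4t$ vertices can be partitioned into such triples. Select each triple independently with probability $6Q/s$, and choose a uniformly random *middle* vertex in each selected triple. Let $R$ be the set of middle vertices.

Call a pair $(b,c)$ *poor* if $b$ has at least $s$ $c$-neighbours, but fewer than $Q$ of them lie in $R$. If $b$ has at least $s$ $c$-neighbours, then the number of them in $R$ is a sum of independent indicators with mean at least $3Q/2$. So a pair is poor with probability at most $6/Q$. Fix $R$ such that $|R|\le8\alpha Q$ and at most $24rn/Q\le s/16$ pairs are poor.

*Cycles through the reservoir.* For a selected triple $\{u,v,u'\}$ of colour $c$ with middle vertex $v$, choose two common $c$-neighbours $w,w'$ and form the path $uwvw'u'$. While there are at least $\lceil3\alpha\rceil$ paths of one colour, use $(*)$ to join the ends of two of them through a common neighbour. All new vertices can be chosen distinct and outside the selected triples, since at most $6|R|\le48\alpha Q$ vertices are used altogether. We finish with at most $4\alpha$ paths in each colour.

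Apply Lemma 4.5 to each colour in turn. Here $B$ consists of the triple vertices on the paths, $W$ consists of all unused vertices, $d=s/2$ and $m=\lceil4\alpha\rceil$, so that $\ell\le108\alpha$. We obtain at most $108t$ monochromatic cycles, whose union has a vertex set $X$ of size at most $k$.

Let $R'$ be the set of $v\in R$ for which all four edges of $uwvw'u'$ lie on these cycles. Then $|R\setminus R'|\le108t\le Q/2$. Any $v\in R'$ can be released from its cycle: replace $uwvw'u'$ by $uwu'$, and make $w'$ a trivial cycle.

*The remainder.* Since $\operatorname{def}_k(G-X)=0$, Lemma 4.1 gives a packing in $G-X$ of stars with $s$ leaves in which every load is 1. A star with centre $b$ and colour $c$ receives type $(1,c)$ if $(b,c)$ is poor, and type $(2,c)$ otherwise. The width is at most $2t$.

Apply Lemma 4.2, and then apply Lemma 4.6 in $G-(X\setminus R')$ with reservoir $R'$. This covers all but $O(t)$ vertices of $G-X$ by $O(t)$ cycles, which use $O(t)$ vertices of $R'$. Release these vertices, and use the uncovered vertices as trivial cycles. ∎

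## 5. Stars and rounding: The proofs of Lemmas 4.1 and 4.2

**Proof of Lemma 4.1.** Maximise $|\mu|$ over non-negative weightings of all stars with $s$ leaves, subject to the $n$ load constraints. A basic optimal solution has at most $n$ non-zero weights. By duality there is $f\colon V(G)\to\mathbb R_{\ge0}$ with $\sum_vf(v)=|\mu|$ such that, for every such star, the value at the centre plus the average value at the leaves is at least 1.

Let $F$ consist of the edges $uv$ with $f(u)+f(v)<1$. No vertex has $s$ edges of one colour in $F$, so $\Delta(F)\le r(s-1)\le k$. Hence $G-F$ has a 2-matching on at least $n-\operatorname{def}_k(G)$ vertices. On each of its components, $f$ has average at least $1/2$. Thus $2|\mu|\ge n-\operatorname{def}_k(G)$. ∎

The rest of this section proves Lemma 4.2.

### 5.1. Labels

Let $D'=\lfloor D\rfloor+1$. If $D'\ge n$, we may take all $H_\tau$ empty. Otherwise, scale $\mu$ down so that $2|\mu|=n-D'$.

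We define a bipartite graph $J$ whose vertices we call *labels*.

- The class $\mathcal A$ contains a label $(a,\tau,A)$ for every type $\tau$ and $a\in A_\tau$. It also contains a label $(v,*)$ for every vertex $v$ of load less than 1.
- The class $\mathcal B$ contains a label $(b,\tau,B)$ for every type $\tau$ and $b\in B_\tau$. It also contains $D'$ dummy labels.

The pair formed by $(a,\tau,A)$ and $(b,\tau,B)$ has weight $\sum\mu(S)/|S|$, summed over the stars of type $\tau$ with centre $b$ and leaf $a$. The pair formed by $(v,*)$ and a dummy label has weight $(1-\operatorname{load}(v))/D'$. The edges of $J$ are the pairs of positive weight. Denote these weights by $x^0$, and let $y^0_u>0$ be the total weight at the label $u$.

The labels of one vertex form a *group*, and each dummy label forms a group by itself. There are $N=n+D'$ groups. Each is stable in $J$, and $y^0$ sums to 1 on each.

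Give the label $(a,\tau,A)$ the value $\lambda(a,\tau)$, and give $(v,*)$ the value $(1-\operatorname{load}(v))/D'$. Writing $\lambda_a$ for the value of a label $a\in\mathcal A$, we have
$$x^0_{ab}\le\lambda_ay^0_b\quad\text{for every edge }ab,\qquad\sum_{a\in\mathcal A}\lambda_a\le t+1\le2t.\tag{5.1}$$
From now on, $e=ab$ denotes an edge of $J$ with $a\in\mathcal A$ and $b\in\mathcal B$.

### 5.2. The potential

Put $\kappa_a=\lambda_a/y^0_a$ for $a\in\mathcal A$, and $\kappa_b=1/N$ for $b\in\mathcal B$. Let $\eta=10^{-5}$ and define
$$\psi(y)=2y-y^{3/2},\qquad\chi_a(w)=w^2+\frac{\eta}{\kappa_a}(w-\kappa_a)_+^2.$$
Note that $y\le\psi(y)\le2y$ on $[0,1]$.

A *state* consists of non-negative label weights $y$ that sum to 1 on each group, and non-negative edge weights $x$ with $\sum_vx_{uv}\le y_u$ for every $u$. Write $w_e=x_e/(y_ay_b)$, with $w_e=0$ if $x_e=0$, and let $f_e=\chi_a(w_e)$. The *potential* of the state is
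$$\Psi=\sum_{e=ab}\psi(y_a)\psi(y_b)f_e+\sum_u\kappa_u\psi(y_u)+\eta\Big(\frac N2-|x|\Big).$$

All three terms are non-negative. The summand of an edge $ab$ is continuous where $y_ay_b>0$ and is zero elsewhere. So $\Psi$ is lower semicontinuous on the compact set of states, and it attains its minimum.

In the state $(x^0,y^0)$ we have $w_e\le\kappa_a$ by (5.1). The three terms are then at most $8t$, $4t+2$ and $0$. Fix a minimising state $(x,y)$. It satisfies
$$\Psi\le14t.\tag{5.2}$$
We ignore labels with $y_u=0$. Put
$$\varphi_u=\sum_vy_vf_{uv},\qquad\gamma_u=\kappa_u+\varphi_u>0.$$
Setting $x$ to zero on all edges at $u$ decreases the first term of $\Psi$ by at least $y_u\varphi_u$, and increases the last by at most $\eta y_u$. By minimality,
$$\varphi_u\le\eta.\tag{5.3}$$

### 5.3. Few groups are undecided

**Claim 5.1.** *Let $0<\delta\le1$. Let $X$ be the set of labels that have weight at least $\delta$ and share their group with another such label. Then $|X|=O(t/\sqrt\delta)$.*

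**Proof.** Let $m=|X|$. Equip functions on labels with the norm $\|g\|^2=\sum_uy_ug_u^2$. The operator
$$(Pg)_u=\sum_vy_vw_{uv}g_v$$
is self-adjoint. By (5.2), $\operatorname{tr}P^2=2\sum_ey_ay_bw_e^2\le28t$. Hence at most $112t$ of its eigenvalues are less than $-1/2$.

Let $L_0$ be the space of functions $g$ supported on $X$ for which $\sum y_ug_u=0$ on each group. Then $\dim L_0\ge m/2$. Suppose that $g\in L_0$ is orthogonal to all eigenvectors with eigenvalue less than $-1/2$. There is then a unique $h$, also orthogonal to these eigenvectors, with
$$(I+P)h=g,\qquad\text{and it satisfies }\ \|Ph\|\le2\|Pg\|.\tag{5.4}$$
Let $L$ be the space of such $g$ that also satisfy $\sum_ex_e(h_a+h_b)=0$. Its codimension in $L_0$ is at most $113t$.

*A perturbation.* For $g\in L$ and real $\varepsilon$ close to zero, replace $y_u$ by $y_u(1+\varepsilon g_u)$ and $x_e$ by $x_e(1+\varepsilon(h_a+h_b))$. By (5.4), the slack $y_u-\sum_vx_{uv}$ is multiplied by $1+\varepsilon h_u$. So we obtain a state, and $|x|$ is unchanged.

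If $w_e\ge\kappa_a$, replace $(w-\kappa_a)_+^2$ by $(w-\kappa_a)^2$ in the summand of $e$. If $w_e<\kappa_a$, that summand is already smooth near $\varepsilon=0$. This gives a smooth upper bound for the perturbed potential which is exact at $\varepsilon=0$. By minimality, its coefficient $\Psi_2(g)$ of $\varepsilon^2$ is non-negative.

Let $p_e=w_e\chi_a'(w_e)$ and $q_e=\frac12w_e^2\chi_a''(w_e)$, computed for the smooth version of $\chi_a$. Thus $p_e=2f_e+2\eta(w_e-\kappa_a)_+$. Also $q_e=w_e^2(1+\eta/\kappa_a)$ if $w_e\ge\kappa_a$, and $q_e=w_e^2$ otherwise. It follows that
$$2f_e\le p_e\le2f_e+2\sqrt{\kappa_af_e},\qquad p_e^2\le4f_eq_e,\qquad q_e\le2f_e+2\eta w_e.\tag{5.5}$$
The middle inequality is Cauchy–Schwarz, and the last uses $w_e^2\le2(w_e-\kappa_a)^2+2\kappa_a^2$.

Put $z_e=(Ph)_a+(Ph)_b$ and $\theta_u=\sqrt{y_u}/(4-2\sqrt{y_u})$, so that $\sqrt{y_u}/4\le\theta_u\le1/2$. Since $h_a+h_b=g_a+g_b-z_e$, the perturbation multiplies $w_e$ by
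$$1-\varepsilon z_e+\varepsilon^2\big((g_a+g_b)z_e-g_ag_b\big)$$
and multiplies $\psi(y_u)$ by
$$1+\varepsilon(1-\theta_u)g_u-\tfrac34\varepsilon^2\theta_ug_u^2,$$
up to terms of third order. Multiplying out, the contribution of $e$ to $\Psi_2(g)$ is $\psi(y_a)\psi(y_b)$ times
$$-\tfrac34f_e(\theta_ag_a^2+\theta_bg_b^2)+p_ez_e(\theta_ag_a+\theta_bg_b)+q_ez_e^2-c_eg_ag_b,\tag{5.6}$$
where $c_e=p_e-(1-\theta_a)(1-\theta_b)f_e$ lies in $[0,p_e]$. For $u\in\{a,b\}$, (5.5) gives
$$|p_ez_e\theta_ug_u|\le\tfrac14f_e\theta_ug_u^2+2q_ez_e^2.$$
So (5.6) is at most $-\frac12f_e(\theta_ag_a^2+\theta_bg_b^2)+5q_ez_e^2-c_eg_ag_b$.

By (5.3) and (5.5) we have $\sum_vy_vq_{uv}\le4\eta$ for every $u$. Therefore
$$5\sum_e\psi(y_a)\psi(y_b)q_ez_e^2\le160\eta\|Ph\|^2\le640\eta\|Pg\|^2.$$
The second term of $\Psi$ contributes $-\frac34\sum_u\kappa_u\psi(y_u)\theta_ug_u^2$ to $\Psi_2(g)$. Define
$$\|g\|_*^2=\sum_u\gamma_uy_u^{3/2}g_u^2,\qquad\Xi(g)=\sum_e\psi(y_a)\psi(y_b)c_eg_ag_b.$$
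Adding up the contributions and using $\Psi_2(g)\ge0$, we obtain
$$\tfrac18\|g\|_*^2\le640\eta\|Pg\|^2-\Xi(g)\qquad\text{for all }g\in L.\tag{5.7}$$

*Taking traces.* The trace of a quadratic form on a subspace is its sum over an orthonormal basis. In the rest of the proof, traces and orthogonality refer to the inner product of $\|\cdot\|_*$.

For the indicator function $\mathbf 1_v$ of a label we have $\|P\mathbf 1_v\|^2\le y_v^2\varphi_v\le\|\mathbf 1_v\|_*^2$. So the positive semidefinite form $\|Pg\|^2$ has trace at most $m$ on $\mathbb R^X$, and hence on $L$.

The space $L_0$ has an orthonormal basis in which each vector is supported on a single group. Groups are stable, so $\Xi$ has trace zero on $L_0$. Its trace on $L$ is thus minus its trace on the orthogonal complement $L'$ of $L$ in $L_0$. Recall that $\dim L'\le113t$.

By (5.5) we can write $c_e=c_e'+c_e''$ with $0\le c'_e\le2f_e$ and $0\le c''_e\le2\sqrt{\kappa_af_e}$. Split $\Xi=\Xi'+\Xi''$ accordingly. For $g\in\mathbb R^X$,
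$$|\Xi'(g)|\le4\sum_uy_u\varphi_ug_u^2\le4\delta^{-1/2}\|g\|_*^2.$$
In the orthonormal basis $(\mathbf 1_u/\|\mathbf 1_u\|_*)_{u\in X}$, the symmetric matrix of $\Xi''$ has entries
$$0\le M_{ab}\le4(y_ay_b)^{1/4}\sqrt{\frac{\kappa_af_{ab}}{\gamma_a\gamma_b}}\le4(y_ay_b)^{1/4}\sqrt{\frac{f_{ab}}{\gamma_b}}.$$
Since $\sqrt{y_ay_b}\le\delta^{-1/2}y_a$ on $X$, the sum of the squares of all entries is at most
$$32\delta^{-1/2}\sum_{b\in X\cap\mathcal B}\varphi_b/\gamma_b\le32\delta^{-1/2}m.$$
By Cauchy–Schwarz, the trace of $\Xi''$ on $L'$ has absolute value at most $\sqrt{113t\cdot32\delta^{-1/2}m}$.

Put $T=113t/\sqrt\delta$. Taking the trace of (5.7) on $L$ gives
$$\tfrac18\big(m/2-T\big)\le640\eta m+4T+\sqrt{32Tm}.$$
As $640\eta<1/32$, this implies $m=O(T)$. ∎

### 5.4. Completing the proof

In each group choose a label of largest weight. By Claim 5.1, the other labels have total weight at most $\int_0^1O(t/\sqrt\delta)\,d\delta=O(t)$.

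Let $Z=\{u:y_u>1/2\}$. This set contains at most one label of each group. If a chosen label is not in $Z$, then it weighs no more than the rest of its group. So the labels outside $Z$ have total weight $O(t)$.

Define a fractional matching of $J[Z]$ by $x'_{ab}=\min\{x_{ab},2\kappa_a\}$. Since $(w-2\kappa)_+\le(w-\kappa)_+^2/(4\kappa)$, we have
$$(x_e-2\kappa_a)_+\le y_ay_b(w_e-2\kappa_a)_+\le y_ay_bf_e/(4\eta).$$
By (5.2), the truncation loses total weight $O(t)$, and also $|x|\ge N/2-O(t)$. Hence
$$N-2|x'|=O(t),\qquad\sum_{a\in Z\cap\mathcal A}\max_bx'_{ab}\le4\sum_u\kappa_u\psi(y_u)=O(t).$$

Let $H_\tau$ be the subgraph of $J[Z]$ induced by the labels of type $\tau$, viewed as a subgraph of the host graph. These graphs are vertex-disjoint and satisfy the first condition of the lemma. Since $|Z|\le N$, the last display shows that their total cost is $O(t)$.

The edges at dummy labels carry weight at most $D'$. So the graphs $H_\tau$ together have at least $2(|x'|-D')\ge n-D'-O(t)$ vertices. This proves Lemma 4.2. ∎

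## 6. A single colour: The proofs of Lemmas 4.3 and 4.4

Write $A=A(H)$ and $B=B(H)$. Fix a fractional matching $x$ attaining the cost, and let $\kappa_a=\max_bx_{ab}$. For $S\subseteq A$, write $\kappa(S)=\sum_{a\in S}\kappa_a$ and $x(u,S)=\sum_{a\in S}x_{au}$.

The first proof is a weighted form of the rotation argument of [7].

**Proof of Lemma 4.3.** Let $F$ be a spanning linear forest of $H$ with as many edges as possible. We maintain capacities $c(a)\ge\deg_F(a)$ for $a\in A$, initially all equal to 2. A vertex of $A$ is *free* in a forest if its degree there is less than its capacity.

A *rotation* adds an edge $vu$ at a free vertex $v$ and deletes another edge $uz$, in such a way that the result is a linear forest. Afterwards $z$ is free. Let $\mathcal F$ be the family of forests reachable from $F$ by rotations, and let $S$ be the set of vertices that are free in some member of $\mathcal F$. A rotation exchanges two edges from $u$ to $S$. So for $u\in B$, the number $e(u)$ of forest edges from $u$ to $S$ is the same throughout $\mathcal F$.

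Suppose that $v$ is free in $F'\in\mathcal F$ and that $u\in N_H(v)$. If $u$ and $v$ lie on different paths, then $u$ has degree 2 by maximality. Either of its edges can be deleted in a rotation, so $e(u)=2$. If they lie on the same path, then the first edge on the way from $u$ to $v$ either is $uv$ or can be deleted in a rotation. So this edge goes to $S$. We conclude:

$(**)$ *We have $e(u)\ge1$. If $e(u)=1$, then $v$ is the end of the path of $F'$ through $u$ that is reached by following the unique edge from $u$ to $S$.*

Suppose that some $u$ has $e(u)=1$ and $x(u,S)>1/2$. Choose $F'\in\mathcal F$ in which a neighbour $v$ of $u$ is free. By $(**)$, $v$ has degree 1. Replace $F$ by $F'$ and lower $c(v)$ from 2 to 1. The new family $\mathcal F'$ is contained in $\mathcal F$, and the new set $S'$ is contained in $S$.

We claim that $S'$ contains no neighbour of $u$. Otherwise some $v'\in N_H(u)$ is free in a member of $\mathcal F'$. In that forest, both $v$ and $v'$ are free for the old capacities. By $(**)$ they are the same end of a non-trivial path. But then $v'=v$ has degree 1 and is not free for the new capacities, a contradiction.

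Thus $\kappa(S')\le\kappa(S)-x(u,S)<\kappa(S)-1/2$. We can therefore repeat this step at most $2\kappa(A)$ times. At the end, $2x(u,S)\le e(u)$ for all $u\in B$; when $e(u)=0$, this follows from $(**)$. The vertices of $A\setminus S$ are not free, so
$$|E(F)|=\sum_{u\in B}e(u)+\sum_{a\in A\setminus S}c(a)\ge2\sum_{u\in B}x(u,S)+2|A\setminus S|-2\kappa(A)\ge2|x|-2\kappa(A).$$
The number of paths is $|V(H)|-|E(F)|\le2\operatorname{cost}(H)$. ∎

The second proof follows the approach of [6], which compares Theorem 3.3 with Radhakrishnan's random-order bound [21] for permanents.

**Proof of Lemma 4.4.** Let $N=|V(H)|\ge1$. Let $W$ be the symmetric matrix with off-diagonal entries $x_{uv}$ and with the diagonal that makes it doubly stochastic. Its trace is $N-2|x|$. So for every permutation $\pi$ of $V(H)$,
$$\sum_vW_{v,\pi(v)}\le N-2|x|+2\kappa(A)\le2z.\tag{6.1}$$
A permutation $\sigma$ with $W(\sigma):=\prod_vW_{v,\sigma(v)}>0$ yields a partition of $H$ into $c(\sigma)$ cycles, where $c(\sigma)$ is its number of orbits.

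Fix an order $\prec$ of the vertices and choose their images one at a time, in this order. When we reach $v$, it is the last vertex of a directed path formed by the earlier choices. Let $\rho(v)$ be the first vertex of that path. Choose an unused image $u$ with probability proportional to $W_{vu}$, but double the weight of $u=\rho(v)$. Stop if all available weights are zero.

A permutation $\sigma$ with $W(\sigma)>0$ is produced with probability
$$\frac{2^{c(\sigma)}W(\sigma)}{\prod_vR_v},\qquad\text{where }\ R_v=W_{v,\rho(v)}+\sum_{u\succeq v}W_{v,\sigma(u)}.$$
These probabilities sum to at most 1. Averaging over a uniformly random order and applying Jensen's inequality gives
$$\sum_{\sigma:\,W(\sigma)>0}2^{c(\sigma)}W(\sigma)\exp\Big(-\sum_v\mathbb E\log R_v\Big)\le1.\tag{6.2}$$

Fix $\sigma$, and generate the order by independent uniform times in $[0,1]$. Condition on $v$ having time $1-q$. Each other vertex then comes after $v$ independently with probability $q$. If the orbit of $v$ has length $\ell$, then $\rho(v)=\sigma^{-j}(v)$ with probability $q(1-q)^j$ for $0\le j\le\ell-2$. Otherwise $\rho(v)=\sigma(v)$. So the conditional expectation of $R_v$ is at most
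$$q+2W_{v,\sigma(v)}+\sum_{j\ge0}q(1-q)^jW_{v,\sigma^{-j}(v)}.$$
By (6.1), the average of this expression over $v$ is at most $q+\varepsilon$, where $\varepsilon=6z/N$. Concavity of the logarithm now gives
$$\sum_v\mathbb E\log R_v\le N\int_0^1\log(q+\varepsilon)\,dq\le-N+6z\big(1+\log(1+1/\varepsilon)\big).$$
By Theorem 3.3, $\sum_\sigma W(\sigma)\ge e^{-N}$. Hence (6.2) shows that some $\sigma$ with $W(\sigma)>0$ satisfies $c(\sigma)\log2\le6z(1+\log(1+N/z))$. Since $6/\log2<9$, we are done. ∎

## 7. Closing paths: The proofs of Lemmas 4.5 and 4.6

We first record a consequence of Theorem 3.4.

**Claim 7.1.** *Let a red graph and a blue graph have the same $M\ge1$ vertices. If their independence numbers sum to at most $M$, then there is a cycle whose edges are alternately red and blue. Here a common edge counts as such a cycle, of length two.*

**Proof.** Suppose there is no such cycle. We show by induction that the sum is at least $M+1$. This is clear for $M=1$. Otherwise, delete the vertex $z$ given by Theorem 3.4. If at least two components remain, then adding their bounds gives at least $(M-1)+2$. If one component remains, then $z$ is isolated in one colour. This adds 1 to the bound $M$ for that component. ∎

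**Proof of Lemma 4.5.** Trivial paths are already cycles, so we set them aside. Define a graph $\Gamma$ on $B$ by joining two vertices if they have at least $d/m$ common neighbours in $W$. A stable set of $m$ vertices in $\Gamma$ would have at least $md-\binom m2d/m>|W|$ neighbours in $W$. So $\Gamma$ has independence number less than $m$.

Call $T\subseteq E(F)\cup E(\Gamma)$ *admissible* if

- the ends of the paths of $F$ have degree 1 in $T$;
- all other vertices have degree 0 or 2 in $T$;
- the $\Gamma$-edges of $T$ form a matching.

For such $T$, all degrees in the symmetric difference $E(F)\triangle T$ are 0 or 2. The set $E(F)$ is admissible. Choose an admissible $T$ of minimum size. It contains no cycle, so it consists of at most $q$ paths.

Orient each path of $T$. On each, take the *segments* strictly between the first and third vertices of $A$, between the third and fifth, and so on. The segments are vertex-disjoint and have at least two edges each. Both ends of a segment lie in $B$ and are attached to the rest of $T$ by edges of $F$.

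Join two segments in red if their first vertices are adjacent in $\Gamma$, and in blue if their last vertices are adjacent in $\Gamma$. If there are at least $2m$ segments, then Claim 7.1 gives an alternating cycle, on $j$ segments say. Delete the edges of these segments from $T$, and add the $j$ corresponding edges of $\Gamma$. Each end of a deleted segment receives exactly one new edge, so the result is admissible. We deleted at least $2j$ edges, which contradicts minimality. Hence there are fewer than $2m$ segments.

A path of $T$ with $j$ vertices in $A$ has at least $j/2-1$ segments. It has at most $3j+2$ vertices, since no three consecutive vertices lie in $B$. So $T$ meets at most $4m+2q$ vertices of $A$, and at most $12m+8q$ vertices altogether.

Every component of $E(F)\triangle T$ contains a vertex of $T$. Together with the trivial paths, we therefore have at most $\ell$ cycles, and they miss at most $\ell$ edges of $F$. Finally, subdivide each of the at most $\ell$ edges of $\Gamma$ on these cycles by a common neighbour in $W$. These neighbours can be chosen distinct because $d/m\ge\ell$. ∎

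**Proof of Lemma 4.6.** Put
$$m=\lceil64\alpha\rceil,\quad c_1=12(65+2C_1),\quad c_2=12(65+2C_1+2c_1),\quad C_2=2c_2,\quad K=400c_2.$$
In every application of Lemma 4.5 below we have $\ell\le c_2t$, and so $m\ell\le Q/4$.

Let $V_1=\bigcup_cV(H_{1,c})$. By (3.1) and (i), $|V_1|\le s/8+C_1t\le s/4$. Lemma 4.3 partitions the graphs $H_{1,c}$ into at most $2C_1t$ paths in total. Apply Lemma 4.5 to each colour in turn, with $d=s/2$ and with $W$ the set of vertices outside $V_1$ that have not yet been used. The values of $\ell$ sum to at most $c_1t\le s/4$, so the degree condition holds throughout. Also $|W|\le\alpha s\le md/2$.

Delete the used vertices from the graphs $H_{2,c}$. Their total cost is now at most $(C_1+c_1)t$, so they can be partitioned into at most $2(C_1+c_1)t$ paths. Apply Lemma 4.5 to each colour in turn, with $d=Q/4$ and with $W$ the set of unused vertices of $R$. The values of $\ell$ sum to at most $c_2t$. At most $C_2t\le Q/4$ vertices are used over both stages, so the degree condition follows from (ii). Also $|W|\le8\alpha Q\le md/2$.

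Let $Y$ be the set of all vertices taken from the sets $W$. We have found at most $C_2t$ cycles, and they partition the required set. ∎

## 8. Applications and sharpness: The proofs of the corollaries

**Proof of Corollary 1.3.** Assume (ii). The non-trivial cycles of a partition of $G-F$ form a 2-matching, so (i) holds with $D=K$.

Assume (i), with $\beta\le1$. Let $G\in\mathcal G$ have $n$ vertices, and let $k=\beta n/2$. If $k<1$, then $n$ is bounded. Otherwise, whenever $\Delta(F)\le k$ we have $\operatorname{def}_k(G-F)\le\operatorname{def}_{2k}(G)\le D$. Theorem 1.1(b) now gives (ii), with $\beta/2$ in place of $\beta$. ∎

**Proof of Corollary 1.4.** We may assume that $k:=\beta n/3\ge1$, since otherwise $n<3t$. Delete at most $k$ vertices and then the edges of a graph of maximum degree at most $k$. In the resulting graph, the $i$th smallest degree is at least $i+\beta n-2k>i$ for all $i\le n/2$. So this graph is Hamiltonian by Theorem 3.2. The upper bounds now follow from Theorems 1.1 and 1.2, as $r^2n/k=3t$.

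For the lower bound we adapt a construction from [14]. Let $q=\lfloor r/2\rfloor$ and $m=\lfloor q/(3\beta)\rfloor$, so that $m\ge r-1$. Take a clique of colour $r$ and divide it into parts $W_1,\dots,W_m$ whose sizes differ by at most one. For every matching $M$ of size $q$ in the complete bipartite graph on $[r-1]$ and $[m]$, add a vertex $v_M$. For each $(c,j)\in M$, join $v_M$ to all of $W_j$ in colour $c$.

The number of added vertices depends only on $r$ and $\beta$, and each has degree at least $(3\beta-o(1))n$. So the degree condition holds when the total number $n$ of vertices is large.

Suppose that a monochromatic path or cycle contains some added vertices. Then their matchings share a pair $(c,j)$. A partition into $\ell$ paths or cycles therefore yields at most $\ell$ pairs that meet every matching of size $q$. By Kőnig's theorem, at most $(q-1)m$ pairs remain. Hence
$$\ell\ge(r-q)m\ge\frac r2\cdot\frac{q}{6\beta}\ge\frac{r^2}{36\beta}.\qquad∎$$

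This construction also shows that Theorem 1.1(a) is tight. Take $\beta=1/6$ and $18k$ vertices, where $k$ is large in terms of $r$. The resulting graph has $\operatorname{def}_k=0$ and needs $r^2/6$ paths or cycles. A disjoint union of copies, on $n$ vertices in total, has $\operatorname{def}_k=0$ and needs $r^2n/(108k)$.

**Proof of Corollary 1.5.** Let $k=d/6$. We may assume $k\ge1$. By Theorem 1.1 it suffices to show that $\operatorname{def}_k(G)=0$. Otherwise, Theorem 3.1 gives a subgraph $F$ with $\Delta(F)\le k$ and a stable set $S$ of $G-F$ whose neighbourhood $T$ in $G-F$ satisfies $|T|<|S|$. In particular $|T|<n/2$.

Let $Y=V(G)\setminus T$. The number $e(S,Y)$ of adjacent ordered pairs in $S\times Y$ is at most $k|S|$, since all of them come from $F$. On the other hand, the expander mixing lemma (see [15]) gives
$$e(S,Y)\ge\frac dn|S||Y|-\lambda\sqrt{|S||Y|\Big(1-\frac{|S|}n\Big)\Big(1-\frac{|Y|}n\Big)}>\frac d2|S|-\lambda\sqrt{|S||T|}\ge k|S|.$$
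This is a contradiction. ∎

## 9. Concluding remarks

The logarithm in Theorem 1.1(b) comes only from Lemma 4.4. Replacing that bound by $O(z)$ would answer the following question.

**Problem 9.1.** Can every $r$-edge-coloured graph $G$ on $n$ vertices be partitioned into $\operatorname{def}_k(G)+O(r^2n/k)$ monochromatic cycles?

Regular graphs have perfect 2-matchings, but they need not keep them after edges are deleted. So Theorem 1.1 does not settle the following coloured version of the main path partition result of [7].

**Problem 9.2.** How many monochromatic paths are needed to partition an $r$-edge-coloured $d$-regular graph on $n$ vertices? Is the number bounded in terms of $r$ and $n/d$?

Finally, for complete host graphs Theorem 1.1 gives $O(r^2)$ paths, whereas $O(r\log r)$ suffice for large $n$ [13]. It would be interesting to find a parameter of the host graph that interpolates between these bounds, as the minimum degree does in [8].
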